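\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cp}{\mathfrak q}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Long time turbulence for the Wick NLS]{Long time turbulence for the Wick nonlinear Schr\"odinger equation with a growing chaos cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hani, Shatah and Zhu derived wave kinetic equations from the Wick NLS in dimensions $d\ge3$, for short kinetic times and profiles of compact spectrum, with the chaos cutoff held fixed while the box size $L$ tends to infinity. We derive these equations for all $d\ge2$ and all Schwartz profiles, on the whole lifespan of the kinetic solution, with a cutoff that may grow like a power of $L$. A power bound on the cutoff is shown to be necessary. For $d\ge3$ we also find the limit under every remaining scaling law. At the endpoint it solves a two-time equation whose memory kernel is carried by the rational numbers.
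\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Wave turbulence theory} predicts that the energy spectrum of many weakly interacting waves obeys a kinetic equation. For the cubic nonlinear Schr\"odinger equation (NLS) on a large torus of dimension $d\ge3$, Deng and Hani proved this first for short kinetic times \cite{DH1,DH2}, and then for as long as the kinetic solution exists \cite{DH3}. Less is known for space inhomogeneous ensembles. A quadratic model is treated in \cite{ACG} almost up to the kinetic time, and a randomly forced model in \cite{HRST}.

Hani, Shatah and Zhu \cite{HSZ} proposed the \emph{Wick NLS} as a model on which the inhomogeneous theory can be tested, and derived its kinetic equations. The purpose of this paper is to determine how far their derivation extends in time, dimension, scaling law and chaos order. The results are Theorems \ref{thm:main}, \ref{thm:other} and \ref{thm:div}.

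\subsection{Wick NLS and wavepackets}

Write $\ee(y)=e^{2\pi iy}$ and $\Z^d_L=L^{-1}\Z^d$. The Wick product $X\odot Y$ of Wiener chaoses of orders $p$ and $q$ is the projection of $XY$ to the chaos of order $p+q$, see \cite{Janson}. We consider
\begin{equation}\tag{WNLS}
i\partial_tu+\frac1{4\pi}\Delta u=-\lambda\,u\odot\overline u\odot u,\qquad
u(0,x)=L^{-d/2}\sum_{k\in\Z^d_L}\phi(\epsilon x,k)\ee(k\cdot x)\mathfrak g_k .
\end{equation}
Here $\phi$ is a Schwartz function on $\R^{2d}$, the $\mathfrak g_k$ are independent standard complex Gaussians, and
\[
\lambda^{-2}=L^\alpha,\qquad \epsilon=L^{-\beta},\qquad 0<\alpha<\infty,\quad 0<\beta\le\infty .
\]
By \cite[Theorem 1.1]{HSZ} there is a unique global solution in the form of a formal chaos series. It is $u=L^{-d/2}\sum_kA_k(t,\epsilon x)\ee(k\cdot x-|k|^2t/2)$, where
\begin{equation}\label{eq:A}
\Bigl(i\partial_t+i\epsilon k\cdot\nabla+\frac{\epsilon^2}{4\pi}\Delta\Bigr)A_k
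=-\frac\lambda{L^d}\sum_{a,b\in\Z^d_L}\ee(t\,a\cdot b)\,A_{k-a}\odot\overline{A_{k-a-b}}\odot A_{k-b}
\end{equation}
and $A_k(0,x)=\phi(x,k)\mathfrak g_k$. Only odd chaoses occur, and components with different wavenumbers or different orders are uncorrelated. When $\epsilon=0$, one reads $\phi(0,k)$ for $\phi(x,k)$ throughout this introduction. We denote by $\Pi_N$ the projection to the chaoses of order at most $N$.

\subsection{Effective dynamics}

\subsubsection{Wave kinetic equation}
Let $\alpha<2$, $\beta\ge\alpha$ and $\kappa=\bm1_{\alpha=\beta}$. Set
\[
Q(f_1,f_2,f_3)(k)=\iint\bm\delta(a\cdot b)f_1(k-a)f_2(k-a-b)f_3(k-b)\dd a\dd b .
\]
The two kinetic equations of \cite{HSZ} are
\begin{align}
(\partial_t+\kappa k\cdot\nabla_x)W&=2Q(W,W,W),\tag{WK}\\
(\partial_t+\kappa k\cdot\nabla_x)E_\zeta&=2\int_{\zeta_1-\zeta_2+\zeta_3=\zeta}Q(E_{\zeta_1},E_{\zeta_2},E_{\zeta_3}).\tag{WK-2}
\end{align}
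The data are $W_k(0,x)=|\phi(x,k)|^2$ and $E_{k,\zeta}(0,x)=\mathcal W[\phi(\cdot,k)](x,\zeta)$, where $\mathcal W[f](x,\zeta)=\int\ee(-y\cdot\zeta)f(x+y/2)\overline{f(x-y/2)}\dd y$ is the Wigner transform.

Theorem 1.2 of \cite{HSZ} assumes that $d\ge3$ and that the Fourier transform $\widehat\phi$ in $x$ lies in $C_c^\infty(\R^{2d})$. It states that $\E|\Pi_NA_k(t/\lambda^2)|^2\to W_k(t)$ on a short time interval, when first $L\to\infty$ and then $N\to\infty$. Theorem 1.3 there is the analogue for WK-2.

Let $T_*\in(0,\infty]$ be the maximal existence time of WK among continuous functions with the norm $\sup_{x,k}\langle k\rangle^{d+1}|W_k(x)|$. We call a cutoff $N=N(L)$ \emph{admissible} if
\[
N\to\infty\quad\text{and}\quad N\le L^{\delta},
\]
where $\delta=\delta(d,\alpha)>0$ is the constant of Proposition \ref{prop:sum}. It does not depend on $\phi$, $\beta$ or the time interval.

\begin{theorem}\label{thm:main}
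Let $d\ge2$, $\alpha\in(0,2)$, $\beta\in[\alpha,\infty]$, and let $\phi$ be a Schwartz function. Then $W$ is smooth on $[0,T_*)\times\R^{2d}$. For every $T<T_*$ and every admissible cutoff,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\ \sup_{0\le t\le T}\ \sup_{k\in\Z^d_L}\bigl\|\E|\Pi_NA_k(t/\lambda^2,\cdot)|^2-W_k(t,\cdot)\bigr\|_{L^\infty}=0,
\end{equation}
and, uniformly in $(t,x)\in[0,T]\times\R^d$,
\begin{equation}\label{eq:density}
\E|\Pi_Nu(t/\lambda^2,x)|^2-\int W_k(t,\epsilon x)\dd k\to0 .
\end{equation}
If $\beta<\infty$, then $\E\mathcal W[\Pi_NA_k(t/\lambda^2)](x,\zeta)$ converges uniformly to a solution of WK-2 on $[0,T]$ with the data above. Moreover $\E\mathcal W[\Pi_Nu(t/\lambda^2)](x/\epsilon,k)\to W_k(t,x)$ in $\mathcal D'(\R^{2d})$, uniformly in $t\in[0,T]$. All these statements also hold for the iterated limit $\lim_{N\to\infty}\lim_{L\to\infty}$.
\end{theorem}

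The ranges of $d$ and $T$ cannot be enlarged. For $d=1$ the collision integral is infinite wherever $W>0$. If $T_*<\infty$, then \eqref{eq:main} forces the supremum of $\langle k\rangle^{d+1}\E|\Pi_NA_k|^2$ over $[0,T_*/\lambda^2]$ to tend to infinity.

\subsubsection{Other scaling regimes}
Throughout the paper we assume that $d\ge2$ and $\alpha<2$, or that $d\ge3$ and $\alpha$ is arbitrary. We put
\[
\tau=\min\{\lambda^{-2},L/\lambda\},\qquad \gamma=(\lambda\tau)^2=\min\{L^\alpha,L^2\}\le\tau,\qquad \kappa=\lim_{L\to\infty}\epsilon\tau\in\{0,1,\infty\}.
\]
This agrees with the earlier definition of $\kappa$. Define a measure on $\R$ by
\[
\mathsf K=\bm\delta_0\quad(\alpha<2),\qquad
\mathsf K=\sum_{j/q\in\mathbb Q}q^{-d}\bm\delta_{j/q}\quad(\alpha=2),\qquad
\mathsf K=\frac{\zeta(d-1)}{\zeta(d)}\dd s\quad(\alpha>2).
\]
Fractions are always in lowest terms, and $\zeta(\cdot)$ is the Riemann zeta function. For a function $\Gamma_k(t,x;t',x')$ write $\Gamma^\sharp_k=\Gamma_k(t,x+\kappa tk;t',x'+\kappa t'k)$. The equation that replaces WK is
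\begin{equation}\label{eq:two}
\Gamma^\sharp_k(t,x;t',x')=\phi(x,k)\overline{\phi(x',k)}+2\int_0^t\!\int_0^{t'}\mathsf K(s-s')\,Q(\Gamma,\overline\Gamma,\Gamma)^\sharp_k(s,x;s',x')\dd s'\dd s .
\end{equation}
For $\mathsf K=\bm\delta_0$ its restriction to $(t,x)=(t',x')$ is WK.

\begin{theorem}\label{thm:other}
Let $\phi$ be a Schwartz function and let $N$ be admissible.
\begin{enumerate}
\item Let $d\ge3$, $\alpha\ge2$ and $\kappa<\infty$. There is $T>0$ such that the Picard series of \eqref{eq:two} converges on $[0,T]^2$ to a solution $\Gamma$, and
\[
\E\bigl[\Pi_NA_k(\tau t,x)\overline{\Pi_NA_k(\tau t',x')}\bigr]-\Gamma_k(t,x;t',x')\to0
\]
uniformly in $t,t'\in[0,T]$, $k\in\Z^d_L$ and $x,x'\in\R^d$.
\item Let $\kappa=\infty$. For every $T>0$ we have $\E|(\Pi_N-\Pi_1)A_k(\tau t,x)|^2\to0$ uniformly in $t\in[0,T]$, $k$ and $x$. Thus the effective dynamics is linear.
\end{enumerate}
\end{theorem}

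In particular \eqref{eq:main} fails for $d\ge3$ and $\alpha\ge2$, see Remark \ref{rmk:fail}. That exact resonances obstruct the kinetic description in this range is explained in \cite{DH2}. Resonant limits are studied in \cite{BGHS,FGH} for deterministic data and in \cite{DKMV} with random forcing. De Suzzoni \cite{DS} found an arithmetic dependence on time for a quintic Wick equation in dimension one.

\subsubsection{Size of the cutoff}
The cutoff cannot be dropped from Theorem \ref{thm:main}, and $\delta$ cannot exceed $\alpha/2$.

\begin{theorem}\label{thm:div}
Let $d\ge2$, $\alpha\in(0,2)$, $\beta\in(0,\infty]$ and $\phi(x,k)=e^{-\pi|x|^2-\pi|k|^2/2}$. There is $C=C(d)$ such that, for all large $L$ and all $N\ge C/\lambda=CL^{\alpha/2}$,
\[
\sup_{0\le t\le1}\ \sup_{x\in\R^d}\E|\Pi_Nu(t,x)|^2\ge e^{1/\lambda}.
\]
\end{theorem}

The largest cutoff for which \eqref{eq:density} holds for all profiles therefore lies between two powers of $L$. We do not determine the exact exponent. We also leave open the case $d=2$, $\alpha\ge2$, where the number of exact resonances carries a logarithm \cite{FGH}, and long times in Theorem \ref{thm:other}(1).

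\subsection{Ideas of the proof}

The expansion in couples is that of \cite{HSZ}. Its factorially many terms are summed by the strategy of \cite{DH1,DH2}: turn a couple into a graph, remove the vertices one at a time, and gain a power of $L$ for each departure from a ladder. Skeletons, molecules and ladders are notions from those works; see also \cite{BC}.

Three features let this strategy reach $d=2$, long times and orders up to $L^\delta$. First, we remove vertices inside $2$-edge-connected components, which leaves three kinds of steps and needs only one lattice estimate. Second, all pairings in the Wick model join different trees, so degenerate momenta can be controlled by the Cauchy--Schwarz inequality. Third, an exponential weight in time makes almost every rung of a ladder as small as we wish on any time interval. The weight costs a constant at each remaining vertex, and the gained powers of $L$ pay for it.

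\subsection*{Organization of the paper}

The combinatorics is in \S\ref{sec:trees}. In \S\ref{sec:osc} we study oscillatory sums, and in \S\ref{sec:count} we count decorations. The expansion and the norms are set up in \S\ref{sec:exp}. Theorems \ref{thm:main} and \ref{thm:other} are proved in \S\ref{sec:eff}, and Theorem \ref{thm:div} in \S\ref{sec:div}.

The constants $C$ and $\nu>0$ may change from line to line. They never depend on $L$, on the couple, or on the large parameter $M$ used below, and $\nu$ depends only on $d$ and $\alpha$. Constants $C_M$ may depend on $M$ and $T$.

\section{Trees and couples}\label{sec:trees}

\subsection{Couples and skeletons}

In a \emph{signed ternary tree}, a branching node of sign $\iota$ has three ordered children of signs $\iota,-\iota,\iota$. A \emph{couple} $\cp$ of order $m$ consists of two such trees $\mathfrak t^+$ and $\mathfrak t^-$, with roots of signs $+$ and $-$ and with $m$ branching nodes each, together with a bijection that pairs each leaf of $\mathfrak t^+$ with a leaf of $\mathfrak t^-$ of the opposite sign.

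Suppose that the six children of two branching nodes are leaves paired with each other. The two nodes then have opposite signs. We may delete these leaves and pair the two nodes. Distinct configurations of this kind are disjoint, so repeating the operation leads to a couple that does not depend on the order of the operations. It is the \emph{skeleton} of $\cp$. A couple is \emph{regular} if its skeleton has order zero.

The couples with a given skeleton are obtained, each once, by attaching a regular couple to every leaf pair of the skeleton. The nontrivial regular couples are obtained in the same way from the two couples of order one. We write $\mathcal S_m$ for the set of skeletons of order $m\ge2$.

\subsection{Reduction of molecules}\label{sec:red}

Let $\cp\in\mathcal S_m$. Its \emph{molecule} is the multigraph whose vertices are the $2m$ branching nodes. A \emph{tree edge} joins a branching node to its parent, and a \emph{leaf edge} joins the parents of two paired leaves. Each root also carries a dangling edge, so that four edges meet at every vertex.

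Without the dangling edges, the molecule is connected and has cycle rank $2m$. It has no loops, and no triple edges because $\cp$ is a skeleton. A double edge consists of leaf edges. There are no bridges: at least three leaf edges join the two trees, and both parts into which a tree edge cuts its tree are joined to the other tree.

A \emph{block} is a $2$-edge-connected component with at least two vertices. We start with the molecule as the only block. A \emph{step} chooses a vertex $v$ of degree $2$ or $3$ in a block $\mathsf B$ and replaces $\mathsf B$ by the blocks of $\mathsf B-v$. Degrees are always taken within the current blocks. Edges outside the current blocks, including the dangling ones, are called \emph{known}. Every block meets a known edge, so steps can be made until no block remains.

Since $\mathsf B$ has no bridge and $\deg v\le3$, the graph $\mathsf B-v$ is connected. Contract its $2$-edge-connected components to the nodes of a tree, and attach the edges of $\mathsf B$ at $v$ to this tree as pendant edges. The edges of the resulting figure are exactly those that become known in the step. Each node meets at least two of them. Hence:
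\begin{itemize}
\item If $\deg v=2$, every node meets exactly two newly known edges.
\item If $\deg v=3$, one node, the \emph{centre}, meets three, and every other node meets two.
\end{itemize}
A node other than the centre is a block or a single vertex that had degree $2$ in $\mathsf B$.

We use a vertex of degree $3$ only when no vertex has degree $2$. Such a step is a \emph{rung} $(v,w)$ if the centre is a single vertex $w$ and exactly one new block $\mathsf B'$ appears. In that case $v$ and $w$ are joined by a double edge, and each has one neighbour in $\mathsf B'$, denoted by $v^*$ and $w^*$.

The rule for choosing vertices is as follows, with ties broken in any fixed way. Take a vertex of degree $2$ if there is one. Otherwise, if the last step was a rung $(v,w)$, take $v^*$. Otherwise take any vertex of degree $3$.

A rung that immediately follows a rung $(v,w)$ \emph{continues} it if it equals $(v^*,w^*)$, and is a \emph{switch} otherwise. A \emph{ladder} is a maximal sequence of consecutive rungs, each continuing the previous one.

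\begin{definition}
The \emph{index} of $\cp$ is $g=g_1+g_2$, where $g_1$ is the number of steps of degree $2$ and $g_2$ is the number of switches.
\end{definition}

\begin{lemma}\label{lem:steps}
We have $g_1\ge1$. At most $4g_1$ steps of degree $3$ are not rungs, and there are at most $5g$ ladders.
\end{lemma}

\begin{proof}
A step of degree $3$ leaves at least one new block, since there are no triple edges. So the last step has degree $2$.

Let $\Phi$ be the number of vertices of degree $3$ plus twice the number of blocks. Consider a step that produces $j$ new blocks. If it has degree $2$, then $\Delta\Phi\ge-2j+2(j-1)=-2$.

If it has degree $3$, let $c=1$ when the centre is a single vertex and $c=0$ otherwise. Then $1+c$ vertices of degree $3$ disappear, and the newly known edges have $2j+1-c$ ends in the new blocks. Thus
\[
\Delta\Phi\ge-(1+c)-(2j+1-c)+2(j-1)=-4 .
\]
If no vertex of degree $2$ is created, each of these ends turns a vertex of degree $4$ into one of degree $3$, so $\Delta\Phi=4j-2-2c$. This is $0$ for a rung and at least $2$ otherwise.

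At most $g_1$ steps of degree $3$ create a vertex of degree $2$, since each is followed by a step of degree $2$. Let $h$ be the number of the other steps of degree $3$ that are not rungs. As $\Phi$ starts positive and ends at $0$, we get $2h\le2g_1+4g_1$. This gives the second claim. Each ladder is followed by a switch or by a step that is not a rung, which gives the third.
\end{proof}

\subsection{Ladders}

The two edges at a vertex of a rung that do not belong to the double edge are its \emph{rails}. A rung is \emph{plain} if it is neither first nor last in its ladder and its four rails are tree edges. Its vertices are then called plain as well. Let $r$ be the number of vertices that are not plain.

A plain vertex is not a root and has exactly one branching child. Each maximal run of consecutive plain rungs consists of two \emph{plain paths}, one in each tree, and the reduction traverses them from one end to the other. The outer neighbours of a plain path are not plain. In particular there are at most $r$ plain paths.

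\begin{lemma}\label{lem:entropy}
We have $r\le69g$. The number of $\cp\in\mathcal S_m$ of index $g$ is at most $C^mm^{Cg}$.
\end{lemma}

\begin{proof}
A step of degree $i$ lowers the total cycle rank by $i-1$. The initial cycle rank equals the number of vertices. By Lemma \ref{lem:steps}, at most $g_1+8g_1$ vertices therefore lie outside the rungs.

Let $v_1,\dots,v_l$ be one side of a ladder. The edge leading upward from $v_i$ is one of its rails. If $v_iv_{i+1}$ is a leaf edge, then $v_{i+2}$ is the parent of $v_{i+1}$, hence $v_{i+3}$ is the parent of $v_{i+2}$, and so on. Thus at most one of the edges $v_iv_{i+1}$ is a leaf edge. A ladder therefore has at most six rungs that are not plain, and $r\le9g+12\cdot5g$.

There are $C^m$ choices for the two trees and the set of plain vertices, and these determine the plain paths. Choose the partners of the at most $3r$ leaves whose parents are not plain. For each plain path choose its partner path and their relative direction. This gives at most $m^{Cr}$ possibilities. Each plain rung can then be paired in at most two ways.
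\end{proof}

\section{Oscillatory sums and integrals}\label{sec:osc}

A \emph{lattice} is any translate of $\Z^d_L$ or $\Z^{2d}_L$. A \emph{box} is a cube of side $O(1)$. The upper bounds below are uniform in the lattice and in the position of the box. The tools are the classical ones of the circle method.

\subsection{Upper bounds}

Taking the supremum over lattices $\Lambda$ and unit cubes $B$ in $\R^d$, put
\[
D(s)=\sup_{\Lambda,B}L^{-d}\sum_{a\in\Lambda\cap B}\prod_{i=1}^d\langle\dist(sa^i,L\Z)\rangle^{-2}.
\]
If the functions $F_a$ are supported in boxes and bounded in $C^{2d}$, Poisson summation in $b$ gives
\begin{equation}\label{eq:poisson}
L^{-2d}\sum_{a\in\Lambda\cap B}\Bigl|\sum_{b\in\Lambda'}F_a(b)\ee(s\,a\cdot b)\Bigr|\lesssim D(s).
\end{equation}

\begin{lemma}\label{lem:arcs}
Fix $C_0$ and let $I=[-C_0\gamma,C_0\gamma]$. For $1\le S\le L$ let $\mathfrak M_S$ be the set of $s\in I$ such that $|s-L^2j/q|\le S$ for some fraction with $q\le S$. Then
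\[
|\mathfrak M_S|\lesssim S^3,\qquad \int_{I\setminus\mathfrak M_S}D\lesssim S^{-1}+L^{-\nu},\qquad \int_ID\lesssim1 .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\gamma\le L^2$. By Dirichlet's theorem, $s/L^2=j/q+\sigma$ with $q\le L$ and $|\sigma|\le1/(qL)$.

Consider the values of a coordinate $a^i$ for which $sa^i$ lies in a given unit interval modulo $L$. Taking differences, their number is at most the number of integers $|X|\le L$ with $\dist(jX/q+\sigma X,\Z)\le1/L$. Such $X$ satisfy $\dist(jX/q,\Z)\le2/q$, so they lie in at most five classes modulo $q$. In each class, $\sigma X$ lies in $O(1)$ intervals of length $2/L$. The number is therefore $O(1+\min\{L/q,(qL|\sigma|)^{-1}\})$, and both terms in the minimum are at least $1$. Summing over the unit intervals and multiplying over $i$,
\[
D(s)\lesssim q^{-d}\langle s-L^2j/q\rangle^{-d}.
\]
For $d\ge3$ there are $O(q)$ relevant numerators for each $q$, and the integral bounds follow by summation. For $\alpha<2$, the fraction $0$ contributes $O(1)$ in total and $O(S^{-1})$ outside $\mathfrak M_S$. The other fractions have $1\le|j|\lesssim q\gamma L^{-2}$. They contribute $O(\gamma L^{-2}\sum_{q\le L}q^{1-d})=O(L^{-\nu})$.
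\end{proof}

A \emph{shell} is a set $\Sigma$ of points $(a,b)$ of a lattice in $\R^{2d}$ that lie in a box and satisfy $|a\cdot b-\theta|\le1/\gamma$ for some fixed $\theta\in\R$.

\begin{proposition}\label{prop:shell}
Every shell satisfies $\gamma L^{-2d}\#\Sigma\lesssim1$. If one of $a$, $b$, $a+b$, $a-b$ takes at most $\eta L^d$ values on $\Sigma$, then $\gamma L^{-2d}\#\Sigma\lesssim\eta^\nu+L^{-\nu}$.
\end{proposition}

\begin{proof}
Take a Fej\'er kernel $h(y)=\int\psi(u)\ee(uy)\dd u$ with $0\le\psi\in C_c(\R)$ and $h\ge\bm1_{[-2,2]}$. Majorize the constraint by $h(\gamma(a\cdot b-\theta))$, and the box for $b$ by a smooth function. By \eqref{eq:poisson}, $\gamma L^{-2d}\#\Sigma\lesssim\int_ID\lesssim1$.

Now let $\eta\le1$ and $S=\min\{\eta^{-1/4},L\}$. If $a$ takes at most $\eta L^d$ values, the same argument gives
\[
\gamma L^{-2d}\#\Sigma\lesssim\int_I\min\{\eta,D\}\lesssim\eta S^3+S^{-1}+L^{-\nu}.
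\]
The case of $b$ is symmetric.

Suppose next that $y=a+b$ lies in a set $Y$ of at most $\eta L^d$ points. With $z=a-b$ we have $4a\cdot b=|y|^2-|z|^2$. Write $\mathcal G_f(s)=L^{-d}\sum_zf(z)\ee(s|z|^2/2)$, summed over the appropriate lattice. Let $F$ and $F'$ be smooth majorants of the boxes for $z$ and $y$. Then
\[
\gamma L^{-2d}\#\Sigma\le\int\psi(s/\gamma)|\mathcal G_{\bm1_Y}(s)||\mathcal G_F(s)|\dd s .
\]
Expanding the square and using \eqref{eq:poisson} gives $|\mathcal G_F|^2+|\mathcal G_{F'}|^2\lesssim D$. Since $h\ge0$,
\[
\int\psi(s/\gamma)|\mathcal G_{\bm1_Y}|^2\dd s=\frac{\gamma}{L^{2d}}\sum_{y,y'\in Y}h\Bigl(\gamma\frac{|y|^2-|y'|^2}2\Bigr)\le\int\psi(s/\gamma)|\mathcal G_{F'}|^2\dd s\lesssim1 .
\]
Use $|\mathcal G_{\bm1_Y}|\le\eta$ on $\mathfrak M_S$ and the Cauchy--Schwarz inequality elsewhere. This gives the bound $\eta S^3+(S^{-1}+L^{-\nu})^{1/2}$. The case of $a-b$ follows by changing the sign of $b$.
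\end{proof}

Since $\tau\ge\gamma$, a unit interval of values of $\tau a\cdot b$ defines a shell. Hence, for $M\ge1$ and $\theta\in\R$,
\begin{equation}\label{eq:M}
\gamma L^{-2d}\sum_{(a,b)\in\Lambda\cap B}(M+|\tau a\cdot b-\theta|)^{-2}\le C/M .
\end{equation}

\subsection{Integral approximation}

Put $\mathfrak s_l=\sum_{j/q\in[0,1)}q^{-d}\ee(jl/q)$, so that $\mathfrak s_0=\zeta(d-1)/\zeta(d)$. Let $\mathsf m$ be Lebesgue measure if $\alpha<2$, the measure $\sum_{l\in\Z}\mathfrak s_l\bm\delta_l$ if $\alpha=2$, and $\mathfrak s_0\bm\delta_0$ if $\alpha>2$. By Fourier inversion or Poisson summation,
\begin{equation}\label{eq:mK}
\int h\dd\mathsf m=\int\psi\dd\mathsf K\qquad\text{if }\psi\in C_c(\R)\text{ and }h(y)=\int\psi(u)\ee(uy)\dd u=O(\langle y\rangle^{-2}).
\end{equation}

\begin{proposition}\label{prop:approx}
Let $\Psi(a,b,y)$ be a continuous function with values in a Banach space. Assume that it vanishes for $(a,b)$ outside a compact set and is $O(\langle y\rangle^{-2})$. Then
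\[
\gamma L^{-2d}\sum_{a,b\in\Z^d_L}\Psi(a,b,\tau a\cdot b)\to\iiint\Psi(a,b,y)\,\bm\delta(a\cdot b)\dd a\dd b\dd\mathsf m(y).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:shell}, the measures on the left have uniformly bounded mass on unit cubes of $\R^{2d+1}$. By truncation and approximation we may thus assume that $\Psi=F(a,b)h(y)$ is scalar, with $h$ as in \eqref{eq:mK} and $F,\psi\in C_c^\infty$. The left side is then
\[
\frac\gamma\tau\int\psi(s/\tau)\mathcal F(s)\dd s,\qquad \mathcal F(s)=L^{-2d}\sum_{a,b}F(a,b)\ee(s\,a\cdot b)=O(D(s)).
\]
The mean of $\ee(jX\cdot Y/q)$ over $X,Y\in(\Z/q\Z)^d$ is $q^{-d}$. Splitting the sum into residue classes, we find for fixed $j/q$, locally uniformly in $s$,
\[
\mathcal F(L^2j/q+s)\to q^{-d}\iint F(a,b)\ee(s\,a\cdot b)\dd a\dd b .
\]
The integral of the right side over $s\in\R$ is $q^{-d}\iint F\bm\delta(a\cdot b)$.

For $\alpha\le2$, apply Lemma \ref{lem:arcs} and let $L\to\infty$ and then $S\to\infty$. When $\alpha<2$, only the fraction $0$ occurs in $\mathfrak M_S$ for large $L$. For $\alpha>2$, the function $\mathcal F$ has period $L^2$, and its integral over a period tends to $\mathfrak s_0\iint F\bm\delta(a\cdot b)$ by the same argument. The Riemann sums $L^2\tau^{-1}\sum_l\psi((s+lL^2)/\tau)$ tend uniformly to $\int\psi$. In each case the limit is $\int\psi\dd\mathsf K\iint F\bm\delta(a\cdot b)$.
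\end{proof}

\section{Lattice counting estimates}\label{sec:count}

\subsection{Degenerate points}

A \emph{fibre} is a level set of $a$, $b$, $a+b$ or $a-b$. A point of a shell $\Sigma$ is \emph{degenerate} if it lies on a fibre that contains more than $L^d\gamma^{-3/4}$ points of $\Sigma$. By the first part of Proposition \ref{prop:shell} there are $O(L^d\gamma^{-1/4})$ such fibres. By the second part,
\begin{equation}\label{eq:deg}
\gamma L^{-2d}\,\#\{\text{degenerate points of }\Sigma\}\lesssim L^{-\nu}.
\end{equation}

\subsection{Counting estimates for skeletons}\label{sec:deco}

A \emph{decoration} of a couple assigns a momentum $k_{\mathfrak n}\in\Z^d_L$ to each node. Both roots have momentum $0$, paired leaves have equal momenta, and $k_v=k_{v[1]}-k_{v[2]}+k_{v[3]}$ at each branching node $v$ with children $v[j]$. A decoration is thus a flow on the molecule. In particular, the momentum on a bridge of a subgraph is determined by the momenta on the other edges leaving one side of that bridge.

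Fix $\cp\in\mathcal S_m$ and $M\ge1$. For each vertex $v$, of sign $\iota_v$, fix a shift $z_v\in\R^{2d}$, a number $o_v\in\R$ and a box $B_v\subset\R^{2d}$. Put
\begin{equation}\label{eq:varpi}
(a_v,b_v)=(k_v-k_{v[1]},\,k_v-k_{v[3]})+z_v,\qquad \varpi_v=\iota_v\tau\,a_v\cdot b_v+o_v .
\end{equation}
We use two elementary facts. The pair $(a_v,b_v)$ and any one momentum at $v$ determine all four momenta at $v$. Prescribing the difference of the momenta on two edges at $v$ is the same as confining $(a_v,b_v)$ to a fibre.

\begin{definition}
A \emph{system of weights} is a family of functions
\[
F_v=\bm1_{B_v}(a_v,b_v)\times
\begin{cases}
\bm1_{\lfloor\varpi_v\rfloor=\theta_v},&v\text{ not plain},\\
(M+|\lfloor\varpi_v\rfloor-\theta_v|)^{-1},&v\text{ plain}.
\end{cases}
\]
Here $\theta_v$ is a fixed integer if $v$ is not plain. If $v$ is plain, $\theta_v$ may be any function of the pairs $(a_w,b_w)$ of those vertices $w$ of its plain path that the reduction removes before $v$.
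\end{definition}

\begin{proposition}\label{prop:count}
For every system of weights, the sum over all decorations satisfies
\[
\gamma^mL^{-2dm}\sum\prod_vF_v\le C^mM^{-m+r/2}L^{-\nu g}.
\]
\end{proposition}

\begin{proof}
Let $p=m-r/2$ be the number of plain rungs. If $v$ is not plain, $F_v$ is the indicator function of a shell $\Sigma_v$. Let $\mathcal N_Z$ be the part of the left side in which $Z$ is exactly the set of such $v$ with $(a_v,b_v)$ degenerate. There are at most $4^m$ sets $Z$. We prove that
\begin{equation}\label{eq:twobounds}
\mathcal N_Z\le C^mM^{-p}L^{-\nu|Z|}\qquad\text{and}\qquad \mathcal N_Z\le C^mM^{-p}L^{-\nu g+2|Z|}.
\end{equation}
The proposition follows by using the first bound if $|Z|\ge\nu g/4$ and the second otherwise.

\emph{Step 1: The first bound.} Apply the Cauchy--Schwarz inequality to separate the weights of the two trees. A decoration is determined by the pairs $(a_v,b_v)$ of either tree, so we may sum over these pairs freely. On a plain path we sum first over the vertex removed last. With the normalization $\gamma L^{-2d}$, the sum of $F_v^2$ is at most $C/M$ for a plain vertex, by \eqref{eq:M}. It is at most $CL^{-\nu}$ for $v\in Z$, by \eqref{eq:deg}, and at most $C$ otherwise. Taking square roots gives the first bound.

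\emph{Step 2: Summation along the reduction.} Reveal the momenta in the order of \S\ref{sec:red}. In a step at $v$ we choose $(a_v,b_v)$, and this determines the momenta on all newly known edges. Give a step of degree $i$ the normalization $(\gamma^{1/2}L^{-d})^{i-1}$. The product of these factors is $\gamma^mL^{-2dm}$, because the cycle rank is $2m$. We bound the normalized sum of each step uniformly in the earlier choices. Weights of vertices that are not plain are discarded when they are not needed.

In a step of degree $2$, the pair $(a_v,b_v)$ lies on a known fibre. The step costs at most $\gamma^{-1/4}$ if $v\notin Z$, and at most $C\gamma^{1/2}\le CL$ if $v\in Z$. A step of degree $3$ that is not a plain rung costs at most $C$. In a plain rung $(v,w)$, the pairs $(a_v,b_v)$ and $(a_w,b_w)$ determine each other, and $\theta_v,\theta_w$ are already known. By the Cauchy--Schwarz inequality and \eqref{eq:M}, it costs at most $C/M$.

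\emph{Step 3: Switches.} Let the rung $(v,w)$ be followed by the switch $(v',w')$. Neither rung is plain. We have $v'=v^*$ and $w'\notin\{v^*,w^*\}$. So the known edge at $w'$ was already known before the step at $v$.

We estimate the two steps together, and choose $(a_{v'},b_{v'})\in\Sigma_{v'}$ first, at cost $C$. This fixes the difference of the momenta on the double edge $v'w'$, so $(a_{w'},b_{w'})$ lies on a fixed fibre. If $w'\notin Z$, it has at most $L^d\gamma^{-3/4}$ possible values. Each value determines the momenta at $w'$, hence those at $v'$, hence the momentum on $vv'$. Comparing with the known edge at $v$, one of $a_v$, $b_v$, $a_v\pm b_v$ takes at most $L^d\gamma^{-3/4}$ values. By Proposition \ref{prop:shell}, the two steps together cost at most $CL^{-\nu}$.

We can select $g_2/2$ or more disjoint pairs of steps of this kind. With the steps of degree $2$, this gives at least $g/2$ gains of $L^{-\nu}$, attached to distinct vertices. Each vertex of $Z$ changes the resulting bound by a factor of at most $L^2$. This proves the second bound in \eqref{eq:twobounds}.
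\end{proof}

\section{Diagrammatic expansions}\label{sec:exp}

When $\epsilon=0$, the variable $x$ is a parameter in \eqref{eq:A}. In \S\ref{sec:exp} and \S\ref{sec:eff} we then use the profile $e^{-|x|^2}\phi(0,k)$ and evaluate at $x=0$ in the end. This does not change $T_*$, because $cW(c^2t)$ solves the homogeneous WK whenever $W$ does. All values of $\epsilon$ can thus be treated together.

\subsection{Correlations}

Write the Fourier transform in $x$ of the chaos of order $2n+1$ of $A_k(\tau t,\cdot)$ as
\begin{equation}\label{eq:J}
\ee\bigl(-\tau t(\epsilon k\cdot\xi+\epsilon^2|\xi|^2/2)\bigr)J^n_k(t,\xi).
\end{equation}
Put $(k_1,k_2,k_3)=(k-a,k-a-b,k-b)$. For $\xi=\xi_1-\xi_2+\xi_3$ put $\Omega=(a+\epsilon(\xi-\xi_1))\cdot(b+\epsilon(\xi-\xi_3))$. Then $J^0_k=\widehat\phi(\xi,k)\mathfrak g_k$, and \eqref{eq:A} becomes
\[
J^n_k(t,\xi)=\frac{i\gamma^{1/2}}{L^d}\sum_{n_1+n_2+n_3=n-1}\sum_{a,b}\int_0^t\!\iint\ee(s\tau\Omega)\,J^{n_1}_{k_1}(s,\xi_1)\odot\overline{J^{n_2}_{k_2}(s,\xi_2)}\odot J^{n_3}_{k_3}(s,\xi_3)\dd\xi_1\dd\xi_3\dd s .
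\]
We study $G^n(k;t,\xi;t',\xi')=\E[J^n_k(t,\xi)\overline{J^n_k(t',\xi')}]$.

Let $\cp$ be a couple of order $m\ge1$, with a function $G_{\mathfrak p}$ for each leaf pair $\mathfrak p$. Denote the positive leaf of $\mathfrak p$ by $\mathfrak l$ and the negative one by $\mathfrak l'$. For $k\in\R^d$ define
\begin{equation}\label{eq:I}
\mathcal I_\cp((G_{\mathfrak p}))=\frac{\gamma^m}{L^{2dm}}\sum\iint\prod_vi\iota_v\,\ee(\iota_vt_v\tau\,a_v\cdot b_v)\prod_{\mathfrak p}G_{\mathfrak p}(k+k_{\mathfrak l};t_{\mathfrak l},\xi_{\mathfrak l};t_{\mathfrak l'},\xi_{\mathfrak l'})\dd\bm t\dd\bm\xi .
\end{equation}
The sum is over decorations. The $\xi_{\mathfrak n}$ satisfy $\xi_v=\xi_{v[1]}-\xi_{v[2]}+\xi_{v[3]}$ and equal $\xi,\xi'$ at the two roots. The pairs $(a_v,b_v)$ are given by \eqref{eq:varpi} with $z_v=\epsilon(\xi_v-\xi_{v[1]},\xi_v-\xi_{v[3]})$. The times $t_v$ are positive, increase towards the roots, and are less than $t$ in $\mathfrak t^+$ and less than $t'$ in $\mathfrak t^-$. A leaf has the time of its parent.

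Let $\mathcal M_L$ be this operator for the couple of order one that pairs the children in order. Explicitly,
\begin{equation}\label{eq:ML}
\mathcal M_L(G_1,G_2,G_3)=\frac{\gamma}{L^{2d}}\sum_{a,b}\int\!\!\int_0^t\!\int_0^{t'}\ee(s\tau\Omega-s'\tau\Omega')\,\mathbf G\dd s'\dd s\dd\bm\xi,
\end{equation}
where $\Omega'$ is $\Omega$ with primed $\xi$'s, and
\[
\mathbf G=G_1(k_1;s,\xi_1;s',\xi_1')\,G_2(k_2;s',\xi_2';s,\xi_2)\,G_3(k_3;s,\xi_3;s',\xi_3').
\]
The other couple of order one gives the same operator, since $\Omega$ is symmetric in the indices $1$ and $3$.

Put $R^0_L=\widehat\phi(\xi,k)\overline{\widehat\phi(\xi',k)}$. The covariance of two Wick products of Gaussians is the sum over the pairings that join every factor of one to a factor of the other \cite[Theorem 3.9]{Janson}. Iterating the equation for $J^n$ thus shows, as in \cite[\S5]{HSZ}, that $G^n$ is the sum of $\mathcal I_\cp(R^0_L,\dots,R^0_L)$ over all couples of order $n$. Grouping the couples by their skeletons, we obtain
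\begin{align}
R^n_L&=2\sum_{n_1+n_2+n_3=n-1}\mathcal M_L(R_L^{n_1},R_L^{n_2},R_L^{n_3}),\qquad n\ge1,\label{eq:R}\\
G^n&=R_L^n+\sum_{m=2}^n\ \sum_{\cp\in\mathcal S_m}\ \sum_{\sum n_{\mathfrak p}=n-m}\mathcal I_\cp\bigl((R_L^{n_{\mathfrak p}})\bigr).\label{eq:G}
\end{align}
Here $R^n_L$ is the contribution of the regular couples. These formulas extend $G^n$ to all $k\in\R^d$.

\subsection{Function spaces}

Fix $T>0$. For a function $f$ on $[0,T]$, let $|f|_{\mathcal A}$ be the infimum of the total variations of measures $\mu$ with $f(t)=\int\ee(\omega t)\dd\mu(\omega)$ on $[0,T]$. We have $|e^{-Mt}|_{\mathcal A}\le1$, while $|e^{Mt}|_{\mathcal A}$ is finite and depends only on $MT$.

For a Banach space $Y$, let $\mathcal C(\R^j;Y)$ be the Wiener amalgam space of continuous functions with the norm $\sum_{z\in\Z^j}\sup_{z+[0,1]^j}\|\cdot\|_Y$. For $Y=\mathbb C$, convolution is a bounded operation on it. Let $\mathcal B$ be the space of functions
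\[
\iint\ee(\omega t-\omega't')\,c(\omega,\omega',k)\dd\omega\dd\omega',\qquad c\in L^1\bigl(\R^2;\mathcal C(\R^d;\mathbb C)\bigr),
\]
on $[0,T]^2\times\R^d$, with the quotient norm. Our main space is
\[
\mathcal X=\mathcal C(\R^{2d}_{\xi,\xi'};\mathcal B),\qquad\text{with norms }\ \|G\|\ \text{ and }\ \|G\|_M=\|e^{-M(t+t')}G\| .
\]
We have $\|c(k)f_1(t)f_2(t')\|_{\mathcal B}\le C\|c\|_{\mathcal C}|f_1|_{\mathcal A}|f_2|_{\mathcal A}$, where $C$ is independent of $T$ by scaling. Also $\|G\|_M\le\|G\|\le|e^{Mt}|_{\mathcal A}^2\|G\|_M$.

An \emph{atom} is a function $c(k)\ee(\omega t-\omega't')$, where $c$ is continuous, $|c|\le1$, and $c$ is supported in a cube of side $2$. By a partition of unity, each $G\in\mathcal B$ is a superposition of atoms of total mass at most $C\|G\|_{\mathcal B}$. The products of an atom with a function in $C_c(\R^{2d})$ span a dense subspace of $\mathcal X$.

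\subsection{Time ordering}

In the setting of \S\ref{sec:deco}, let $\Theta^\pm(t)$ be the integral of $\prod_{v\in\mathfrak t^\pm}\ee(t_v\varpi_v)$ over the times in $(0,t)$ that increase towards the root.

\begin{lemma}\label{lem:time}
There are countably many systems of weights $(F^i_v)$ and numbers $\mu_i\ge0$, independent of the decoration, such that
\[
|\Theta^+|_{\mathcal A}|\Theta^-|_{\mathcal A}\prod_v\bm1_{B_v}(a_v,b_v)\le\sum_i\mu_i\prod_vF^i_v,\qquad \sum_i\mu_i\le C^m(C_M\log^5L)^r .
\]
\end{lemma}

\begin{proof}
Let $c_v$ be the number of branching children of $v$. Put $H(s)=e^{-Ms}\bm1_{s>0}$ and $\chi_v(s)=e^{M(c_v-1)s}\bm1_{[0,T]}(s)$. Let $t_v^\uparrow$ be the time of the parent of $v$, or $t$ if $v$ is the root. For $t\in[0,T]$,
\[
\Theta^\pm(t)=e^{Mt}\int_{\R^m}\prod_{v\in\mathfrak t^\pm}H(t_v^\uparrow-t_v)\chi_v(t_v)\ee(t_v\varpi_v)\dd\bm t .
\]
For plain $v$ we may replace $\chi_v$ by $1$. Indeed $c_v=1$, and $t_v$ lies between $t$ and the time of a descendant that is not plain.

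The integral is $f_{\rm root}(t)$, where $f_v=H*(\chi_v\ee(\varpi_v\,\cdot)\prod_wf_w)$ and $w$ runs over the branching children of $v$. We have $\widehat H(\omega)=(M+2\pi i\omega)^{-1}$. If $v$ is not plain, then $|\widehat\chi_v(\omega)|\le C_M\langle\omega\rangle^{-1}$. If $v$ is plain, then $\widehat f_v(\omega)=\widehat H(\omega)\widehat f_w(\omega-\varpi_v)$. Estimate $\|\widehat f_{\rm root}\|_{L^1}$ and let $n_v$ be the integer part of the frequency of $f_v$. This gives
\begin{equation}\label{eq:labels}
|\Theta^+|_{\mathcal A}|\Theta^-|_{\mathcal A}\le C^mC_M^r\sum_{(n_v)\in\Z^{2m}}\prod_v\frac{\rho_v\bigl(n_v-\sum_wn_w-\lfloor\varpi_v\rfloor\bigr)}{M+|n_v|},
\end{equation}
where $\rho_v=\bm1_{\{0,1\}}$ for plain $v$ and $\rho_v=\langle\cdot\rangle^{-1}$ otherwise.

Regard $n_v$ as a label on the edge above $v$. We freeze three sets of data: the labels on all edges that meet a vertex that is not plain, the values $\theta_v=\lfloor\varpi_v\rfloor$ at those vertices, and the argument $0$ or $1$ of $\rho_v$ at each plain vertex.

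Follow a plain path in the order of removal. The label after a vertex $v$ is $\pm(\lfloor\varpi_v\rfloor-\theta_v)$, where $\theta_v$ depends only on the frozen data and the earlier vertices. If $v$ is not the last vertex, the denominator belonging to this label gives the weight $F_v$. At the last vertex the outgoing label is frozen. This gives an indicator function, which is at most $MF_v$ for a suitable $\theta_v$. So each choice of frozen data yields a system of weights, at the price of a factor $M^r$.

It remains to bound the sum over the frozen labels and the frozen $\theta_v$ of
\[
\prod_{\text{frozen labels}}\langle n_v\rangle^{-1}\prod_{v\text{ not plain}}\Bigl\langle n_v-\sum_wn_w-\theta_v\Bigr\rangle^{-1}.
\]
Each frozen $\theta_v$ takes at most $CL^{2d}$ values, since $(a_v,b_v)\in B_v$. Treat the vertices that are not plain from the bottom up. At $v$, sum over $\theta_v$ and the labels just below $v$. Sum also over $n_v$ if $v$ is a root or has a plain parent. A convolution of at most five copies of $\langle\cdot\rangle^{-1}$ on $\Z$ is $O(\langle n\rangle^{-1}\log^4(2+|n|))$. Its sum over any $CL^{2d}$ integers is $O(\log^5L)$. Each vertex therefore contributes $O(\log^5L)$, uniformly in the labels not yet summed.
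\end{proof}

\section{Effective dynamics}\label{sec:eff}

\subsection{General couples}

\begin{proposition}\label{prop:skeleton}
For each $M\ge1$ and $T>0$ there is $L_0$ such that, for all $L\ge L_0$, all $m\ge2$ and all $\cp\in\mathcal S_m$ of index $g$,
\[
\|\mathcal I_\cp((G_{\mathfrak p}))\|\le(C/M)^mL^{-\nu g}\prod_{\mathfrak p}\|G_{\mathfrak p}\| .
\]
\end{proposition}

\begin{proof}
The integral in $\bm\xi$ in \eqref{eq:I} is a convolution on $\R^{2d}$ of $2m+1$ factors, some of them composed with $(\xi,\xi')\mapsto(-\xi',-\xi)$. Up to a factor $C^m$, it thus suffices to prove the bound in $\mathcal B$, uniformly for fixed $\bm\xi$, when all the $G_{\mathfrak p}$ are atoms.

Each decoration then contributes a unimodular multiple of $\gamma^mL^{-2dm}c(k)\Theta^+(t)\Theta^-(t')$. Here $c(k)=\prod_{\mathfrak p}c_{\mathfrak p}(k+k_{\mathfrak l})$, and the numbers $o_v$ in \eqref{eq:varpi} come from the frequencies of the atoms. We have $\|c\|_{\mathcal C}\le C$.

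If $c\ne0$, pick $k$ with $c(k)\neq0$, and record for each node $\mathfrak n$ the cube of the unit grid that contains $k+k_{\mathfrak n}$. There are $O(1)$ choices at a leaf, and $O(1)$ choices at a branching node once those of its children are given. So the contributing decorations are covered by $C^m$ sets, on each of which every $(a_v,b_v)$ lies in a fixed box.

Lemma \ref{lem:time} and Proposition \ref{prop:count} now give the bound $(C/M)^m(C_M\log^5L)^rL^{-\nu g}$. Since $r\le69g$, the middle factor is at most $L^{\nu g/2}$ for $L\ge L_0$.
\end{proof}

\subsection{Regular couples}

Put $\ell=k\cdot\xi-k_1\cdot\xi_1+k_2\cdot\xi_2-k_3\cdot\xi_3=a\cdot(\xi-\xi_3)+b\cdot(\xi-\xi_1)$, and define $\ell'$ likewise. For $\kappa<\infty$ let
\[
\mathcal M_\infty(G_1,G_2,G_3)=\iint\bm\delta(a\cdot b)\int\!\!\int_0^t\!\int_0^{t'}\mathsf K(s-s')\,\ee(\kappa s\ell-\kappa s'\ell')\,\mathbf G\dd s'\dd s\dd\bm\xi\dd a\dd b .
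\]
For $\kappa=\infty$ let $\mathcal M_\infty=0$.

\begin{lemma}\label{lem:tri}
For $M\ge1$, $i\in\{1,2,3\}$ and $L\le\infty$, with $C$ independent of $T$,
\begin{equation}\label{eq:tri}
\|\mathcal M_L(G_1,G_2,G_3)\|_M\le\frac CM\|G_i\|_M\prod_{j\ne i}\|G_j\| .
\end{equation}
For fixed $G_j\in\mathcal X$, we have $\mathcal M_L(G_1,G_2,G_3)\to\mathcal M_\infty(G_1,G_2,G_3)$ in $\mathcal X$.
\end{lemma}

\begin{proof}
Let $L<\infty$. As before we fix $\bm\xi$, and assume that $e^{-M(s+s')}G_i$ and the other two inputs are atoms. Then $(a,b)$ lies in a box. The two time integrals have frequencies $\varpi=\tau\Omega+o$ and $-\varpi'=-(\tau\Omega'+o')$ for some constants $o,o'$. The function
\[
e^{-Mt}\int_0^te^{Ms}\ee(s\varpi)\dd s=\frac{\ee(t\varpi)-e^{-Mt}}{M+2\pi i\varpi}
\]
has $\mathcal A$-norm at most $C(M+|\varpi|)^{-1}$. So \eqref{eq:tri} follows from \eqref{eq:M} and the Cauchy--Schwarz inequality.

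By this bound, it suffices to prove the convergence when each $G_j$ is an atom times a function in $C_c(\R^{2d})$. The case $L=\infty$ of \eqref{eq:tri} then follows as well. Now $a$, $b$ and $\bm\xi$ range over compact sets.

If $\kappa<\infty$, then $\tau\Omega=\tau a\cdot b+\kappa\ell+o(1)$, and similarly for $\Omega'$. Up to an error $o(1)\langle y\rangle^{-2}$, the summand of \eqref{eq:ML} is a continuous $\mathcal B$-valued function of $a$, $b$, $y=\tau a\cdot b$ and $\bm\xi$, which is $O(\langle y\rangle^{-2})$. Apply Proposition \ref{prop:approx}, with values in the continuous functions of $\bm\xi$, and identify the limit by \eqref{eq:mK}.

Let $\kappa=\infty$. By \eqref{eq:M}, the terms with $\max\{|\varpi|,|\varpi'|\}>S$ contribute $O(S^{-1/2})$. By Proposition \ref{prop:shell}, the remaining terms with $|a|\le\eta$ contribute $O(S(\eta^\nu+L^{-\nu}))$. For $|a|>\eta$ and fixed $\xi',\xi_1'$, the function $\varpi'$ is affine in $\xi_3'$, with gradient at least $\epsilon\tau\eta/2$ for large $L$. So $|\varpi'|\le S$ confines $\xi_3'$ to a set of measure $o(1)$. There are $O(SL^{2d}/\gamma)$ pairs $(a,b)$ with $|\varpi|\le S$, and this condition does not involve $\xi_3'$. These terms therefore contribute $o(1)$. Let $L\to\infty$, then $\eta\to0$, then $S\to\infty$.
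\end{proof}

Define $R^n_\infty$ by \eqref{eq:R} with $\mathcal M_\infty$ in place of $\mathcal M_L$, starting from $R^0_\infty=R^0_L$. The next result reduces the derivation to a property of the limit equation.

\begin{proposition}\label{prop:sum}
There is $\delta=\delta(d,\alpha)>0$ with the following property. If $T$ is such that $\sum_n\|R^n_\infty\|<\infty$, then
\[
\lim_{L\to\infty}\sum_{n\le L^\delta}\|G^n-R^n_\infty\|=0 .
\]
\end{proposition}

\begin{proof}
Put $A=1+\sum_n\|R^n_\infty\|$ and $\Delta_j=\sum_{n\le j}\|R^n_L-R^n_\infty\|_M$, so that $\Delta_0=0$. By Lemma \ref{lem:tri} and dominated convergence,
\[
\eta_L=2\sum_{n_1,n_2,n_3}\|(\mathcal M_L-\mathcal M_\infty)(R^{n_1}_\infty,R^{n_2}_\infty,R^{n_3}_\infty)\|_M\to0 .
\]
If $\sum_{n\le j}\|R^n_L\|\le A$, then \eqref{eq:R} and \eqref{eq:tri} give $\Delta_{j+1}\le\eta_L+6CA^2M^{-1}\Delta_j$. Take $M\ge12CA^2$, and then $L$ so large that $2\eta_L|e^{Mt}|^2_{\mathcal A}\le1$. By induction, $\Delta_j\le2\eta_L$ and $\sum_{n\le j}\|R_L^n\|\le A$ for all $j$. In particular $\sum_n\|R^n_L-R^n_\infty\|\to0$.

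Next, by \eqref{eq:G}, Lemma \ref{lem:entropy} and Proposition \ref{prop:skeleton},
\[
\sum_{n\le L^\delta}\|G^n-R^n_L\|\le\sum_{2\le m\le L^\delta}\ \sum_{g\ge1}(C/M)^mA^{2m+1}(m^CL^{-\nu})^g .
\]
Choose $\delta=\nu/(2C)$ and $M\ge2CA^2$. The right side is then $O(AL^{-\nu/2})$.
\end{proof}

\subsection{Wave kinetic equations}

For $\kappa<\infty$ define $\Gamma^n$ by
\[
(\Gamma^n)^\sharp_k(t,x;t',x')=\iint\ee(x\cdot\xi-x'\cdot\xi')R^n_\infty(k;t,\xi;t',\xi')\dd\xi\dd\xi' .
\]
Exchanging the primed and unprimed variables conjugates $R^n_\infty$. The first expression for $\ell$ therefore turns the recursion for $R^n_\infty$ into the recursion for the terms of degree $2n+1$ in the Picard series of \eqref{eq:two}. So these terms are the $\Gamma^n$.

\begin{lemma}\label{lem:life}
If $\alpha<2$, $\kappa<\infty$ and $T<T_*$, then $\sum_n\|R^n_\infty\|<\infty$.
\end{lemma}

\begin{proof}
The functions $P^n_k(t,x,x')=\Gamma^n_k(t,x;t,x')$ solve
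\begin{equation}\label{eq:P}
\bigl(\partial_t+\kappa k\cdot(\nabla_x+\nabla_{x'})\bigr)P^n=2\sum_{n_1+n_2+n_3=n-1}Q(P^{n_1},\overline{P^{n_2}},P^{n_3}).
\end{equation}
Their restrictions $W^n\ge0$ to $x=x'$ are the Picard terms of WK. By induction and the Cauchy--Schwarz inequality, $|P^n_k(t,x,x')|^2\le W^n_k(t,x)W^n_k(t,x')$.

For $d\ge2$ the measure $\bm\delta(a\cdot b)$ has uniformly bounded mass on unit cubes. Also $\max_j|k_j|\ge|k|/3$. Write $|f|_s=\sup\langle k\rangle^s|f|$. Summing over the unit cubes that contain the two smaller momenta, we get
\begin{equation}\label{eq:tame}
|Q(f_1,f_2,f_3)|_s\lesssim_s\sum_i|f_i|_s\prod_{j\ne i}|f_j|_{d+1},\qquad s\ge0 .
\end{equation}
The same holds with the weight $\langle x,x',k\rangle^s$ on $Q$ and on $f_i$.

By \eqref{eq:tame}, WK is locally well posed in the norm $|\cdot|_{d+1}$, and it preserves nonnegativity. By continuous dependence there is $\rho>1$ such that the solution $W_\rho\ge0$ with data $\rho|\phi|^2$ exists on $[0,T]$. Duhamel's formula gives $\sum_{n\le j}\rho^{2n+1}W^n\le W_\rho$, by induction on $j$. Hence $\sup_{t\le T}|P^n|_{d+1}\lesssim\rho^{-2n}$.

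Fix $s\ge d+1$ and $n_*\ge0$. Let $p_j(t)$ be the sum over $n\le n_*$ of $\max_{|\sigma|\le j}\sup\langle x,x',k\rangle^s|\partial^\sigma_{x,x',k}P^n(t)|$, and let $p_{-1}=0$. The operator $Q$ obeys the Leibniz rule in $x$, $x'$ and $k$. So \eqref{eq:P}, \eqref{eq:tame} and the bound just proved give
\[
p_j(t)\lesssim1+\int_0^t\bigl(p_j+p_{j-1}^3\bigr),
\]
uniformly in $n_*$. By Gronwall's lemma and induction on $j$, all the $p_j$ are bounded on $[0,T]$, uniformly in $n_*$. By \eqref{eq:P} the same is true for time derivatives. Integrating in time, we see that $\sum_nP^n$ converges absolutely in $C^j([0,T];\mathcal S(\R^{3d}))$ for every $j$.

Since $\mathsf K=\bm\delta_0$, we have $R^n_\infty=f_n(\min\{t,t'\})$, where $f_n(t)$ is a Fourier transform of $P^n_k(t,x+\kappa tk,x'+\kappa tk)$ in $(x,x')$. With $H(s)=e^{-s}\bm1_{s>0}$,
\[
e^{-t-t'}\bigl(f_n(\min\{t,t'\})-f_n(0)\bigr)=\int_0^TH(t-s)H(t'-s)e^{-2s}f_n'(s)\dd s .
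\]
The Fourier transform of the right side in $(t,t')$ is at most $C\|f_n\|_{C^2_t}\langle\omega\rangle^{-1}\langle\omega'\rangle^{-1}\langle\omega-\omega'\rangle^{-1}$, which is integrable on $\R^2$. So $\|R^n_\infty\|$ is bounded by a fixed seminorm of $P^n$ in $C^2([0,T];\mathcal S(\R^{3d}))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:other}]
We first check the hypothesis of Proposition \ref{prop:sum}. In Theorem \ref{thm:main} it is Lemma \ref{lem:life}. In Theorem \ref{thm:other}(1), use \eqref{eq:tri} with $M=1/T$. The trilinear norm of $\mathcal M_\infty$ on $\mathcal X$ is then $O(T)$, so the series converges for small $T$. In Theorem \ref{thm:other}(2), $R^n_\infty=0$ for $n\ge1$.

Hence $G=\sum_{2n+1\le N}G^n$ converges in $\mathcal X$ to $\sum_nR^n_\infty$, for admissible cutoffs and also in the iterated limit. The norm of $\mathcal X$ controls
\begin{equation}\label{eq:control}
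\iint\sum_{z\in\Z^d}\ \sup_{k\in z+[0,1]^d}\ \sup_{t,t'}|G|\dd\xi\dd\xi' .
\end{equation}
The factor in \eqref{eq:J} is unimodular, so Theorem \ref{thm:other}(2) follows by applying this to $G-G^0$. For $\kappa<\infty$ the factor tends locally uniformly to $\ee(-\kappa tk\cdot\xi)$. The two-point function of $\Pi_NA_k$ therefore converges uniformly to $\Gamma=\sum_n\Gamma^n$, which solves \eqref{eq:two}. This gives Theorem \ref{thm:other}(1).

For $\alpha<2$, the smooth function $\sum_nW^n$ solves WK, so it equals $W$. This gives \eqref{eq:main}. We have $\E|\Pi_Nu(t,x)|^2=L^{-d}\sum_k\E|\Pi_NA_k(t,\epsilon x)|^2$, and \eqref{eq:control} controls such Riemann sums. This gives \eqref{eq:density}.

Finally, for $\epsilon>0$,
\[
\E\mathcal W[\Pi_NA_k(\tau t)](x,\zeta)=\int\ee\bigl((x-\epsilon\tau t(k+\epsilon\zeta))\cdot\eta\bigr)\,G(k;t,\zeta+\eta/2;t,\zeta-\eta/2)\dd\eta .
\]
The norm of $\mathcal X$ controls this integral both in $L^\infty_\zeta$ and in $L^1_\zeta$. So it converges uniformly to the Fourier transform in $y$ of $\sum_nP^n_k(t,x+y/2,x-y/2)$, which solves WK-2 by \eqref{eq:P}. Testing $\E\mathcal W[\Pi_Nu(\tau t)](x/\epsilon,\cdot)$ against $\chi\in C_c^\infty(\R^{2d})$ gives
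\[
L^{-d}\sum_k\iint\chi(x,k+\epsilon\zeta)\,\E\mathcal W[\Pi_NA_k(\tau t)](x,\zeta)\dd x\dd\zeta .
\]
This tends to $\iint\chi(x,k)W_k(t,x)\dd x\dd k$, uniformly in $t$.
\end{proof}

\begin{remark}\label{rmk:fail}
Let $d\ge3$, $\kappa=0$ and $x=x'$. Then all the $\Gamma^n$ are nonnegative. If $\alpha=2$, then $\mathsf K\ge\bm\delta_0$, so $\Gamma^n_k(t,x;t,x)\ge W^n_k(t,x)$ by induction. Keeping only the difference at $n=1$,
\[
\Gamma_k(t,x;t,x)-W_k(t,x)\ge2Q(|\phi|^2,|\phi|^2,|\phi|^2)\sum_{j/q\ne0}q^{-d}(t-|j/q|)_+ .
\]
This is positive whenever $t>0$ and $\phi(x,k)\ne0$. If $\alpha>2$, the spectrum changes by an amount of order one already on the time scale $\tau\ll\lambda^{-2}$. In both cases \eqref{eq:main} fails on every time interval.
\end{remark}

\section{Divergence for large cutoffs}\label{sec:div}

In this section we prove Theorem \ref{thm:div}. If the chaoses of order comparable to $1/\lambda$ were not large, the Picard series of a deterministic NLS would give a very accurate approximate solution beyond its blow-up time. Glassey's virial argument \cite{Glassey} rules this out. Time is not rescaled here, and $t\in[0,1]$.

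\emph{Step 1: A deterministic series.} Let $h_k=c_LL^{-d/2}e^{-\pi|k|^2/2}$, where $c_L\to1$ is chosen so that $\sum_kh_k^2=1$. Replace $\mathfrak g_k$ by $h_k$ in the initial data. By Poisson summation we obtain
\[
f=\sum_{z\in L\Z^d}f_z,\qquad f_z(x)=c_Le^{-\pi\epsilon^2|x|^2-\pi|x-z|^2}.
\]
Define $U_n$ by
\[
\Bigl(i\partial_t+\frac1{4\pi}\Delta\Bigr)U_n=-\sum_{n_1+n_2+n_3=n-1}U_{n_1}\overline{U_{n_2}}U_{n_3},\qquad U_n(0)=\bm1_{n=0}f .
\]
Let $u^{2n+1}$ be the chaos of order $2n+1$ of $u$. Put $Y=\sum_kh_k\mathfrak g_k$ and $Y_n=Y^{\odot(n+1)}\odot\overline Y^{\odot n}$. By Wick's theorem, $\E|Y_n|^2=n!(n+1)!$ and $\E[u^{2n+1}\overline{Y_n}]=n!(n+1)!\,\lambda^nU_n$. Hence
\begin{equation}\label{eq:coherent}
|U_n(t,x)|\le\frac{(\E|u^{2n+1}(t,x)|^2)^{1/2}}{\lambda^nn!}.
\end{equation}

\emph{Step 2: Localization.} We claim that
\begin{equation}\label{eq:loc}
|\partial_x^\sigma U_n(t,x)|\le C^{n+1}e^{-|x|}\qquad\text{for }|x|\le L/3,\ |\sigma|\le2 .
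\end{equation}
For $F$ holomorphic in the tube $|\operatorname{Im}x|<\varrho$, put
\[
\|F\|_{\varrho,z}=\sup_{|p|\le1,\ |y|<\varrho}\|e^{p\cdot(x-z)}F(x+iy)\|_{H^d_x}.
\]
Conjugating $e^{it\Delta/4\pi}$ by $e^{p\cdot x}$ produces a unimodular factor and a translation by $-itp/2\pi$. So $\|e^{it\Delta/4\pi}F\|_{\varrho-t,z}\le\|F\|_{\varrho,z}$. If $\sup_{z\in L\Z^d}\|F_z\|_{\varrho,z}\le1$, then $\sum_zF_z(\cdot+iy)$ is bounded in $H^d$ on every unit ball, uniformly. It is thus a bounded multiplier of $H^d$.

Decompose $U_n=\sum_zU_{n,z}$, starting from $U_{0,z}(0)=f_z$ and using the source terms $U_{n_1,z}\overline{U_{n_2}}U_{n_3}$. The numbers $m_n=\sup_{t,z}\|U_{n,z}(t)\|_{2-t,z}$ satisfy $m_0\le C$ and $m_n\le C\sum m_{n_1}m_{n_2}m_{n_3}$. So $m_n\le C^{n+1}$, and \eqref{eq:loc} follows from the Sobolev and Cauchy inequalities.

\emph{Step 3: An approximate solution.} Put
\[
V(w)=\int|x|^2|w|^2,\qquad P(w)=\operatorname{Im}\int\overline w\,x\cdot\nabla w,\qquad \mathcal H(w)=\int\frac1{4\pi}|\nabla w|^2-\frac\mu2|w|^4 .
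\]
Fix $\mu\ge1$ so large that $V+\mathcal H/\pi<0$ at the function $e^{-\pi|x|^2}$. Let $n_0=\lceil K/\lambda\rceil$, where $K\ge e^2$ is chosen below. Since $0<\alpha<2$, we have $\log L\ll n_0\ll L$.

Suppose that, along a sequence $L\to\infty$,
\begin{equation}\label{eq:contra}
\E|u^{2n+1}(t,x)|^2\le e^{2n_0}\qquad\text{for all }n\le3n_0,\ t\in[0,1],\ x\in\R^d .
\end{equation}
By \eqref{eq:coherent} and $n!\ge(n/e)^n$, we get $|U_n|\le(e^2/K)^{n_0}$ for $n_0\le n\le3n_0$.

Take a real $\chi\in C_c^\infty(\{|x|<1/3\})$ that equals $1$ for $|x|\le1/4$. Set
\[
w=\chi(x/L)\sum_{n\le3n_0}\mu^nU_n,\qquad \mathcal E=i\partial_tw+\frac1{4\pi}\Delta w+\mu|w|^2w .
\]
Where $|x|<L/4$, the error $\mathcal E$ consists of the cubic terms with $n_1+n_2+n_3\ge3n_0$ and all $n_j\le3n_0$. Each of them has a factor with $n_j\ge n_0$. Elsewhere we use \eqref{eq:loc}. For a constant $C_1$ depending only on $d$, we obtain
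\[
\|w(t)\|_{C^2}\le C_1^{n_0},\qquad \|\mathcal E\|_{L^\infty}\le C_1^{n_0}\bigl((e^2/K)^{n_0}+e^{-L/4}\bigr).
\]
Choose $K=2e^2C_1^4$. Then $L^{d+2}C_1^{3n_0}\|\mathcal E\|_{L^\infty}\to0$.

\emph{Step 4: The virial identity.} Differentiate $V$, $P$ and $\mathcal H$ along the compactly supported function $w$. After integration by parts, the terms containing $\mathcal E$ are $O(L^{d+2}C_1^{3n_0}\|\mathcal E\|_{L^\infty})$. Hence, uniformly on $[0,1]$,
\[
\mathcal H'=o(1),\qquad V'=\frac P\pi+o(1),\qquad P'=\frac1{2\pi}\int|\nabla w|^2-\frac{d\mu}2\int|w|^4+o(1)\le2\mathcal H+o(1).
\]
The last inequality uses $d\ge2$. The function $w(0)$ is real, so $P(w(0))=0$. Moreover $V(w(0))$ and $\mathcal H(w(0))$ converge to their values at $e^{-\pi|x|^2}$. Thus
\[
0\le V(w(1))\le V(w(0))+\mathcal H(w(0))/\pi+o(1)<0
\]
for large $L$, a contradiction.

So \eqref{eq:contra} fails for all large $L$. Different chaoses are orthogonal, and therefore $\sup_{t,x}\E|\Pi_Nu|^2>e^{2n_0}\ge e^{1/\lambda}$ whenever $N\ge6n_0+1$. This proves Theorem \ref{thm:div}. \qed

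\end{document}
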